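# An infinite hierarchy of fractal dimensions for deterministic transport coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current and the diffusion coefficient of the lifted map $ax+b$ were reported to have "fractal fractal dimensions", that is, non-integer dimensions that vary fractally with the control parameters. Their graphs were later proved to have dimension one. We show for $a>2$ that the phenomenon nevertheless exists, and we compute it exactly. The parameters at which the difference quotient of a transport coefficient diverges at a prescribed maximal-order logarithmic rate form a set whose local Hausdorff dimension is given by the entropy function of the current. For the diffusion coefficient at zero bias, this dimension has a non-integer autocorrelation dimension as a function of the slope. So does that autocorrelation dimension, and so on indefinitely. Every member of the hierarchy is given in closed form.

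## I. Introduction

Chaotic motion on a periodic lattice produces drift and diffusion without any noise. Since a small change of a parameter allows or forbids long orbits, the transport coefficients can depend on that parameter very irregularly. The standard example is a piecewise linear map with slope $a$ and bias $b$ [1], whose current $J$ and diffusion coefficient $D$ are known exactly [2].

From numerical data for this map, Klages and Klauß [3] concluded that the graphs of $J$ and $D$ have non-integer box-counting and autocorrelation dimensions, and that the local values of these dimensions are again fractal functions. They related both findings to the difference quotient.

Koza [4] argued instead for dimension one, with oscillations of order $h\ln^\gamma(1/h)$ on intervals of length $h$, and found $\gamma=1$ or $2$ at Markov parameters. Keller, Howard and Klages [5] then proved, for $a>2$, the moduli of continuity $h\ln(1/h)$ for $J$ and $h\ln^2(1/h)$ for $D$. Hence the graphs do have dimension one. For averages in piecewise expanding unimodal families, the increments at Lebesgue-typical parameters obey a central limit theorem [6] and a law of the iterated logarithm [7]. None of these results yields a non-integer dimension.

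Here we prove that fractal fractal dimensions exist in this model. Let $P_a(t)$ be the pressure that generates the cumulants of the current, and $S_a$ its Legendre transform. At zero bias, the slopes with $[D(a+h)-D(a)]/h\sim q\ln^2(1/|h|)$ form a set of local Hausdorff dimension

$$d_q(a)=S_a\big(\sqrt{2aq}\,\ln a\big)/\ln a .$$

A corresponding formula holds in the parameter plane for $J$, $D$ and every higher cumulant. Let $\mathcal A$ denote the local autocorrelation dimension used in [3]. Then

$$\mathcal A[P(t)]=A_t:=\frac32-\frac{2P_a(t)-P_a(2t)}{2\ln a},\qquad \mathcal A[A_t]=A_{2t},\qquad \mathcal A[d_q]=A_\tau ,$$

where $\tau$ is conjugate to the velocity $\sqrt{2aq}\ln a$. Thus $\mathcal A$ can be iterated indefinitely and never returns an integer. We also show that every exponent $1<\gamma<2$ occurs on a set of slopes of full dimension.

Several ingredients have precedents.

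- Our kneading function is a weighted Milnor–Thurston determinant [8]. Its Taylor coefficients give the formulas of [2].
- The link between increments and sums along a critical orbit appears in [4,6,7].
- Eigenvalue shifts caused by small holes are treated in [9].
- Birkhoff spectra in phase space are known [10], and parameter sets were constructed from prescribed itineraries for β-shifts in [11].
- Entropy functions whose Hölder exponent is determined by their own value were found in [12].
- Our expansion $A_t\approx1+Dt^2/\ln a$ parallels the dimension formula for hydrodynamic modes [13], which concerns curves in phase space.

Section II introduces the model, Section III develops the methods, and Section IV states and proves the results. Section V lists what remains open.

## II. The map and its transport coefficients

Let $p=(a,b)$ with $a>2$, and let $I=[-\frac12,\frac12)$. Define $M(x)=ax+b$ on $I$ and $M(x+1)=M(x)+1$. The integer translates of $I$ are called cells. For $x\in I$ write $M(x)=m(x)+Tx$ with $m(x)\in\mathbb Z$ and $Tx\in I$.

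The *itinerary* of $x$ is $(m(T^jx))_{j\ge0}$. Let $\mathcal W_n(p)$ be the set of initial words of length $n$. The points sharing a word $w$ form a half-open interval, its *cylinder*. We write $k(w)$ for the digit sum of $w$, and $k_n(x)$ for the sum of the first $n$ digits of $x$. Put

$$P_p(t)=\ln a+\lim_{n\to\infty}\frac1n\ln\int_Ie^{tk_n(x)}dx,\qquad c_r(p)=\frac{P_p^{(r)}(0)}{r!},\qquad S_p(v)=\inf_{t\in\mathbb R}\,[P_p(t)-tv].$$

Then $J=c_1$ and $D=c_2$, and $\ln a-S_p$ is the rate function of the velocity. We drop $p$ where possible. The positive constants $c,C$ may change from line to line, but never depend on $n$ or $h$.

Let $\mathcal L_tf(y)=\sum_{Tx=y}e^{tm(x)}f(x)$. We use one external theorem [14]. Consider a piecewise monotone map under which every interval eventually covers $I$, with a positive weight of bounded variation. Suppose that, for some $n$, the supremum of the $n$-step weight is less than $\inf\mathcal L^n1$. Then the leading eigenvalue of $\mathcal L$ on BV is simple and is separated from the rest of the spectrum. Its eigenfunction is bounded away from zero, and its eigenmeasure has no atoms.

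**Lemma 1.** There is an interval $V=[v_{\min},v_{\max}]$ of positive length with the following properties for every real $t$. Put $\mu(t)=\max(tv_{\min},tv_{\max})$.

(a) $nv_{\min}-2\le k_n\le nv_{\max}+2$, and $\mu(t)<P(t)\le\mu(t)+\ln a$.

(b) There are a non-atomic probability $\nu_t$ and a function $\rho_t\ge c$ such that $e^{-nP(t)}\mathcal L_t^nf\to\nu_t(f)\rho_t$ uniformly for right-continuous step functions $f$. If $\nu_t$ is extended to $\mathbb R$ by $\nu_t(B+j)=e^{tj}\nu_t(B)$, then

$$\nu_t(aB+b)=e^{P(t)}\nu_t(B)\qquad(B\subset I).\tag{1}$$

(c) $\sum_{w\in\mathcal W_n}e^{tk(w)}\le Ce^{nP(t)}$. Moreover $\nu_t(B)\ge c|B|^C$ for intervals $B\subset I$, locally uniformly in $(p,t)$.

(d) $P$ is analytic and $P''>0$.

*Proof.* Each $y\in\mathbb R$ has at least two preimages under $M$, spaced $1-1/a$ apart. The leftmost one, $g(y)$, is nondecreasing and satisfies $g(y+1)=g(y)+1$. So $g$ has a rotation number $-v_{\max}$, and $|y-g^n(y)-nv_{\max}|\le1$. Since $g^n(M^nx)\le x$, we get $k_n\le nv_{\max}+2$. The rightmost preimage gives $v_{\min}$. The point $g(y)$ lies at least $\frac12-\frac1a$ to the right of the centre of its cell, so $v_{\max}>b$. Likewise $v_{\min}<b$.

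Follow a backward path that takes the second preimage from the left at $j$ prescribed steps, and the leftmost otherwise. It ends at or below $g^n(y)+j$. Summing over these paths, or their mirror images if $t<0$, gives

$$\mathcal L_t^n1\ge e^{n\mu(t)-2|t|}(1+e^{-|t|})^n .$$

If the image of an interval contains no cell, it has at most two pieces, and the longer piece is at least $a/2$ times as long as the interval. So an interval $B$ covers $I$ within $C(1+\ln(1/|B|))$ steps. The quoted theorem therefore applies. The eigenvalue is $e^{P(t)}$ because $\int\mathcal L_t^n1=a^n\int e^{tk_n}$. This proves (a) and (b). The covering bound and (1) give the lower bound on $\nu_t(B)$.

The left endpoint of an $n$-cylinder is mapped to $-\frac12$ after some number $i\le n$ of steps. Hence the sum in (c) is at most $C\sum_{i\le n}\mathcal L_t^i1(-\frac12)\,e^{(n-i)\mu(t)}\le Ce^{nP(t)}$.

By the spectral gap, $P$ is analytic and $P''(t)$ is the asymptotic variance of $k_n$ under $\rho_t\nu_t$. If it vanished, the usual martingale decomposition would give $m-P'(t)=u\circ T-u$ with $u$ bounded. Every cylinder has positive measure, so $k(w)-nP'(t)$ would be bounded over all words. This contradicts $v_{\min}<v_{\max}$. ∎

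It follows that $P'$ maps $\mathbb R$ onto the interior of $V$. The function $S$ is concave and continuous on $V$, positive in its interior, and $-\infty$ outside. Its unique maximum is $S(J)=\ln a$.

Two orbits play a special role. Put $x_0^\pm=\pm\frac12$ and $ax_n^\pm+b=m_n^\pm+x_{n+1}^\pm$, where $m_n^\pm\in\mathbb Z$, $x_n^-\in I$ and $x_n^+\in-I$. Let $k_n^\pm=\sum_{j<n}m_j^\pm$ and

$$\kappa_\pm=\pm\sum_{j\ge0}a^{-j-1}x_j^\pm\ \ge\ \frac{a-2}{2a(a-1)},\qquad \omega_\pm=\frac{\kappa_\pm}{\kappa_++\kappa_-}.\tag{2}$$

We call $p$ **regular** if $|x_n^\pm|<\frac12$ for all $n\ge1$. At a regular parameter each digit $m_n^\pm$ is locally constant, so $\kappa_\pm$ and $\omega_\pm$ are continuous there.

For a finite or infinite digit sequence let $Y(w,p)=\sum_ja^{-j-1}(w_j-b)$. A point with itinerary $w$ equals $Y(w,p)$. Conversely, if $|Y|<\frac12$ for all shifts of $w$, then $w$ is the itinerary of $Y(w,p)$. With the digits held fixed,

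$$Y(m^\pm,p)=\pm\tfrac12,\qquad \nabla_pY(m^\pm,p)=\big(\mp\kappa_\pm,\ -1/(a-1)\big).\tag{3}$$

These two gradients are linearly independent.

At a non-regular parameter one of $m^\pm$ is periodic. By (3), all but countably many slopes are therefore regular for each fixed $b$.

## III. Methods for computing local dimensions

### A. Hausdorff dimension, autocorrelation dimension and difference quotient

The *local Hausdorff dimension* of a set $E$ at a point is the limit of $\dim_H(E\cap U)$ as the neighbourhood $U$ shrinks to that point.

For a function of the slope put $\Delta_hf(a)=f(a+h)-f(a)$. The autocorrelation dimension $A$ of [3] is defined by the scaling $\langle(\Delta_hf)^2\rangle\simeq h^{4-2A}$. Precisely, we write $\mathcal A[f](a_0)=A$ if, for every $\varepsilon>0$ and every sufficiently small open interval $U\ni a_0$,

$$h^{2-A+\varepsilon}\le\|\Delta_hf\|_{L^2(U)}\le h^{2-A-\varepsilon}\qquad\text{for all small }h>0 .$$

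This definition ignores the values of $f$ on a countable set.

The difference quotients are $Q_r(p,h)=[c_r(a+h,b)-c_r(a,b)]/h$.

From now on $p_0$ is regular, and the subscript $0$ marks quantities at $p_0$. The set $U$ is a small convex neighbourhood of $p_0$, and $a_-$, $a_+$ are the infimum and supremum of its slopes.

### B. Symbolic dynamics near a regular parameter

Call $w\in\mathcal W_n(p)$ *$\pm$-close at $p$* if its cylinder comes within $C_0a^{-n}$ of $\pm\frac12$. Here $C_0$ is a fixed large constant.

**Lemma 2.** Given $\varepsilon>0$ and finitely many $t$, the following hold for small $U$.

(a) The words $w\in\bigcup_{p\in U}\mathcal W_n(p)$ satisfy $\sum_w e^{tk(w)}\le Ce^{n(P_0(t)+\varepsilon)}$ and $tk(w)\le n(\mu_0(t)+\varepsilon)+C$.

(b) For $p\in U$, an interval of length $O(a^{-n})$ meets $O(e^{\varepsilon n})$ $n$-cylinders.

(c) For fixed $b$, the slopes at which a given word is close form a set of diameter $O(a_-^{-n})$. The same bound holds for the set of $p\in U$ at which a given $w^+$ is $+$-close and a given $w^-$ is $-$-close.

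*Proof.* Fix a large $n_0$. The lengths of the $n_0$-cylinders are bounded below near $p_0$. Otherwise a limit of shrinking cylinders would give an orbit segment at $p_0$ joining the two ends of the cell, contrary to regularity. Consequently $\mathcal W_{n_0}(p)\subset\mathcal W_{n_0}(p_0)$ near $p_0$, and a short interval meets at most two $n_0$-cylinders.

Cutting words into blocks of length $n_0$ and applying Lemma 1 gives (a). In (b), the number of pieces at most doubles every $n_0$ steps, until the last $O(1)$ steps.

A $\pm$-close word satisfies $|Y(w,p)\mp\frac12|\le Ca^{-n}$. For large $n$ it begins with the first $n_0$ digits of $m^\pm(p_0)$. So the gradient of $Y(w,\cdot)$ is close throughout $U$ to the vector (3) at $p_0$. This gives (c). ∎

Fix a closed interval $B\subset(-\frac12,\frac12)$. Call a word $w$ of length $\ell$ *good* if the branches $y\mapsto(y+w_j-b)/a$, applied for $j=\ell-1,\dots,0$, keep $B$ inside $(-\frac12,\frac12)$ and finally map it into its own interior. Good words of a given length remain good at nearby parameters. Any infinite concatenation of them is the itinerary of an orbit that keeps a fixed distance from $\pm\frac12$.

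**Lemma 3.** Given finitely many $t$, one can choose $B$ so that at $p_0$, for all large $\ell$,

$$\sum_{w\text{ good}}e^{tk(w)}\ge c\,e^{\ell P_0(t)},$$

with $c$ independent of $\ell$. If $v=P_0'(t)$, $\varepsilon>0$ and $\ell$ is large, then at least $e^{\ell(S_0(v)-\varepsilon)}$ good words share one digit sum $K$ with $|K/\ell-v|<\varepsilon$. Moreover $P_p(t)\to P_0(t)$ as $p\to p_0$.

*Proof.* Choose $\xi\in I$ off both orbits $x^\pm$. Centre $B$ at $\xi$, so small that it contains no $x_j^\pm$ with $j<j_0$. Let $B'$ be its half-open middle half. The backward paths of length $\ell$ from $\xi$ into $B'$ have total weight asymptotic to $\nu_t(B')\rho_t(\xi)e^{\ell P_0(t)}$.

Suppose $\ell$ is large and the word of such a path is not good. Then the backward image of $B$ first touches $\pm\frac12$ at some step $j$. The last $j$ digits are $m_0^\pm,\dots,m_{j-1}^\pm$, and $x_j^\pm\in B$, so $j\ge j_0$. These paths weigh at most

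$$C\sum_{j=j_0}^{\ell}e^{j\mu_0(t)}\,\|\mathcal L_t^{\ell-j}1_{B'}\|_\infty .$$

After division by $e^{\ell P_0(t)}$, dominated convergence bounds the upper limit by $C\nu_t(B')e^{-j_0(P_0(t)-\mu_0(t))}$, with $C$ independent of $B$. A large $j_0$ proves the first claim.

By Lemma 1(c) at $t\pm s$, with $s$ small, the words with $|k(w)/\ell-v|\ge\varepsilon'$ carry an exponentially small fraction of this weight. Only $O(\ell)$ digit sums remain. One of them carries a share $c/\ell$, and a small $\varepsilon'$ gives the second claim.

Concatenating good words and using Lemma 1(c) at $p$ gives $\liminf P_p(t)\ge P_0(t)$. Lemma 2(a) gives the reverse inequality for the upper limit. ∎

We say that the orbit $x^+$ has *margin* $\delta$ if $|x_n^+|\le\frac12-\delta$ for all $n\ge1$, and likewise for $x^-$. An error grows by a factor $a'$ per step under $p'=(a',b')$, with an additive term $O(|p'-p|)$. This gives the following shadowing property.

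**(Sh)** Suppose $x^\pm(p)$ has margin $\delta$, $y\in\bar I$, and $|p'-p|+|y\mp\frac12|\le c(\delta)a'^{-n}$. Then the first $n$ digits of $y$ under $p'$ are those of $m^\pm(p)$.

**Lemma 4.** Fix the good words of some length, and a neighbourhood $U$. There are words $u^\pm$ and $\delta>0$ with the following property. For any infinite concatenations $\beta^\pm$ of good words there is $p\in U$ with $m^\pm(p)=u^\pm\beta^\pm$ and with both orbits of margin $\delta$. This $p$ depends continuously on $(\beta^+,\beta^-)$. The same holds on the line $b=b_0$ if only $x^+$ is prescribed.

*Proof.* Shrink $U$ so that the words stay good. Fix one of them, $w^0$, and let $\xi(p)$ be the periodic point with itinerary $w^0w^0\cdots$.

Vary $a$ at $b=b_0$. On an interval where the first $n$ digits of $m^+$ are constant,

$$\frac{dx_n^+}{da}=\sum_{j<n}a^{n-1-j}x_j^+\ge ca^n .$$

Such an interval therefore has length $O(a_-^{-n})$. If the next digit always split these intervals into at most two parts, their total length would be $O((2/a_-)^n)\to0$. So some interval splits into at least three parts. On a middle part $x_{n+1}^+$ sweeps the whole cell and meets $\xi(p)$. At that parameter $p_1$, strict monotonicity shows that no earlier $x^+_j$ with $j\ge1$ equals $\frac12$. Hence $x^+(p_1)$ has a margin.

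The equation $Y(m^+(p_1),p)=\frac12$ defines an arc through $p_1$. Along a short piece of it $m^+$ is unchanged, and $db/da=-(a-1)\kappa_+$. Where its digits are constant, $x^-$ satisfies

$$a^{-n}\frac{dx_n^-}{da}=\sum_{j<n}a^{-j-1}x_j^--\kappa_+(1-a^{-n})\le-c .$$

The same argument yields $p_2$ at which both orbits have margins and both itineraries end in $w^0w^0\cdots$.

Let $u^\pm$ be long prefixes of these itineraries that end with a copy of $w^0$. Replacing the tails by $\beta^\pm$ changes the functions $Y$ only slightly in $C^1$. By (3), the equations $Y(u^\pm\beta^\pm,p)=\pm\frac12$ have a unique solution near $p_2$, which is continuous in $\beta^\pm$. The shifted sequences keep a uniform margin: the finitely many early ones by closeness to $p_2$, and the others by goodness. So $u^\pm\beta^\pm$ are the actual itineraries. On the line, use $p_1$ and the single equation for $x^+$. ∎

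### C. An exact formula for increments

Let $p=(a,b)$ and $p'=(a',b)$ with $a'=a+h$, $h>0$. Define

$$\eta_\pm=\pm h\sum_{j\ge0}a'^{-j-1}x_j^\pm(p)\asymp h,\qquad H=\big(\tfrac12-\eta_+,\ \tfrac12+\eta_-\big).$$

We call the parts of $H$ on either side of $\frac12$ its two halves. The next lemma shows that lowering the slope acts like punching the hole $H$ in the system $p'$.

**Lemma 5.** Fix a real $t_0$. For $p$ near $p_0$, the function $P_p$ extends holomorphically to a fixed disc about $t_0$, and converges there uniformly to $P_0$ as $p\to p_0$. For $p,p'$ near $p_0$ and real $t$ in the disc,

$$P_{p'}(t)-P_p(t)=\Gamma(t)\,\nu_{p',t}(H).\tag{4}$$

Here $\Gamma$ is holomorphic on the disc, and $c\le|\Gamma|\le C$ uniformly in $p,p'$.

*Proof.* For an itinerary $w$ put

$$\Theta(w)=\sum_{n\ge0}z^ne^{t(w_0+\dots+w_{n-1})},\qquad \Phi_p(z,t)=\frac{e^t\Theta(m^-)-\Theta(m^+)}{e^t-1}.$$

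The singularity of $\Phi_p$ at $t=0$ is removable term by term.

*The zero of $\Phi_p$.* Take $t\ne0$ and $z=e^{-P(t)}$. Let $F(x)=1+(e^t-1)\nu_t([-\frac12,x))$, with the measure counted negatively for $x<-\frac12$. Then $F$ is continuous and $F(x+1)=e^tF(x)$. By (1), $F(x)-zF(ax+b)$ equals a constant $\chi$ on $\bar I$. Iterating along an orbit with itinerary $w$, and using Lemma 1(a), gives

$$F(Y(w,p))=\chi\,\Theta(w).\tag{5}$$

For $w=m^\mp$ this reads $\chi\Theta(m^-)=1$ and $\chi\Theta(m^+)=e^t$. Hence $\Phi_p(e^{-P_p(t)},t)=0$. By continuity this also holds at $t=0$.

*The zero is simple at $p_0$.* The step function $e^{tk_n(x)}$ jumps only at preimages of $-\frac12$. By regularity, each of these reaches $-\frac12$ exactly once. At a preimage $x$ of order $j\le n$ the jump is $e^{tk_j(x)}(e^{tk^-_{n-j}}-e^{-t}e^{tk^+_{n-j}})$. Summing over all jumps and over $n$ gives, for $0<z<e^{-P_0(t)}$,

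$$\Theta(m^+)-\Theta(m^-)=\big[\Theta(m^-)-e^{-t}\Theta(m^+)\big]\sum_{j\ge1}z^j\mathcal L_t^j1(-\tfrac12).$$

Let $z\uparrow e^{-P_0(t)}$ with $t\ne0$. The left side tends to $(e^t-1)/\chi\neq0$, and the last sum is asymptotic to $\rho_t(-\frac12)/(1-ze^{P_0(t)})$. So the zero is simple. For $t=0$ we have $(1-z)\Phi_{p_0}(z,0)=1-\sum_jz^{j+1}(m_j^+-m_j^-)$, whose zero at $1/a_0$ is simple by (3).

By Lemmas 1(a) and 2(a), the series converge uniformly for $p$ near $p_0$ on a complex neighbourhood of $(e^{-P_0(t_0)},t_0)$. Since the digits converge, $\Phi_p\to\Phi_{p_0}$ there. The implicit function theorem and the continuity in Lemma 3 give the holomorphic extension.

*The hole.* The $n$-th shift of $m^\pm(p)$ has, at $p'$, the $Y$-value

$$x_n^\pm-h\sum_{j\ge0}a'^{-j-1}x_{n+j}^\pm .$$

Its modulus is at most $\frac12\big[1-\frac h{a'}+\frac h{a'(a'-1)}\big]<\frac12$. Thus $m^\pm(p)$ are the $p'$-itineraries of $\pm(\frac12-\eta_\pm)$. Applying (5) at $p'$ gives

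$$\Phi_p(e^{-P_{p'}(t)},t)=\Theta(m^-(p'))\,\nu_{p',t}(H).$$

The left side is $P_{p'}-P_p$ times an average of $-z\partial_z\Phi_p$. This average and $\Theta(m^-(p'))$ are holomorphic, bounded, and bounded away from zero on a small disc. ∎

**Lemma 6.** Let $N=\lfloor\ln(1/h)/\ln a'\rfloor$. Let $Z$ be the number of pieces into which the $N$-cylinders of $p'$ cut $H$, taken modulo 1. Uniformly near $p_0$,

$$r!\,a\,Q_r(p,h)=\frac1{|H|}\int_H\big(k_N(y)-NJ\big)^r\,dy+O\big(N^{r-1}(1+\ln Z)\big),\tag{6}$$

where $k_N$ and $J$ refer to $p'$.

*Proof.* All dynamical quantities here refer to $p'$. If the endpoints of an interval $B\subset I$ have itineraries $w,w'$, then (5) gives

$$\nu_t(B)=\frac{\Theta(w')-\Theta(w)}{(e^t-1)\Theta(m^-)} .$$

This extends holomorphically to a fixed disc about $0$, with a bound $K$ independent of $B$. It equals $|B|$ at $t=0$. Identities (1) and (4) persist on the disc.

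Put $\lambda=\max_x|e^{tm(x)-P(t)}|\le e^{C|t|}/a'$ and $\alpha=1-C_1|t|$. Since $a'>2$, we can choose $C_1$ and shrink the disc so that $\alpha>0$, $2\lambda<1$ and $\lambda2^{1-\alpha}a'^\alpha\le1$. We claim that for all $n$

$$|\nu_t(B)|\le a'K|B|^\alpha+K(2\lambda)^n .$$

This is clear if $n=0$ or $|B|\ge1/a'$. Otherwise the image of $B$ has at most two pieces, and (1) with the concavity of $x^\alpha$ gives the induction step. Let $n\to\infty$, and apply Cauchy's estimate on a circle of radius $c/l_B$, where $l_B=1+\ln(1/|B|)$. This gives

$$\big|\partial_t^i\nu_t(B)|_{t=0}\big|\le C_i|B|\,l_B^i .$$

A piece of $H$ with word $w$ and $N$-th image $B$ has mass $e^{tk(w)-NP(t)}\nu_t(B)$, times $e^t$ if it lies in the right half. By Leibniz's rule, its contribution to the $r$-th derivative of (4) at $0$ is

$$\Gamma(0)\,a'^{-N}|B|\Big[(k(w)-NJ)^r+O\Big(\sum_{i=1}^rN^{r-i}l_B^i\Big)\Big].$$

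We have $\sum|B|=a'^N|H|\asymp1$. Separating the pieces with $|B|<Z^{-2}$ shows that $\sum|B|\,l_B^i\le C(1+\ln Z)^i$. Also $\ln Z=O(N)$. Finally, (4) at $t=0$ gives $\Gamma(0)|H|=\ln(a'/a)=(h/a)(1+O(h))$. Summing over the pieces proves (6). ∎

Suppose both orbits of $p$ have a margin. By (Sh), the halves of $H$ follow $m^\pm(p)$ for $N-O(1)$ steps, so $Z=O(1)$. For $h<0$ the same holds with the two parameters exchanged. Therefore, as $h\to0$ from either side,

$$r!\,a\,Q_r(p,h)=\sum_\pm\tilde\omega_\pm\,(k_N^\pm-N\tilde J)^r+O(N^{r-1}),\qquad N=\frac{\ln(1/|h|)}{\ln a}+O(1),\tag{7}$$

where $\tilde\omega_\pm=\eta_\pm/|H|\to\omega_\pm(p)$ and $\tilde J\to J(p)$. For $b=0$, symmetry gives $k_N^-=-k_N^+$ and $\tilde J=0$.

## IV. Results

Define the sets

$$E_r(q)=\Big\{p:\ \lim_{h\to0}\frac{Q_r(p,h)}{\ln^r(1/|h|)}=q\Big\}.$$

For $r=1,2$ they consist of parameters at which the moduli of continuity of [5] are attained, with coefficient $q$.

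### A. The diffusion coefficient without bias

**Theorem 1.** Let $b=0$, $q>0$ and $v_q(a)=\sqrt{2aq}\,\ln a$. At every regular slope $a$ with $v_q(a)<v_{\max}(a)$, the set of slopes in $E_2(q)$ has local Hausdorff dimension

$$d_q(a)=\frac{S_a(v_q(a))}{\ln a}\in(0,1).$$

If $v_q(a)>v_{\max}(a)$, the set misses a neighbourhood of $a$.

*Proof.* Write $v=v_q(a_0)$. The functions $P_0$ and $S_0$ are even.

*Upper bound.* Fix $\varepsilon$, take $U$ small, and let $a\in U$ belong to the set. For each large $n$ choose $h>0$ with $h(a+h)^n=1$. By Lemma 2(b), the error in (6) is $O(\varepsilon n^2)$. So the mean of $(k_n/n)^2$ over $H$ is at least $v^2-C\varepsilon$. Hence some word $w$ that is close at $a+h$ satisfies $|k(w)|\ge n(v-C\varepsilon)$.

If $v>v_{\max}$, Lemma 2(a) excludes such words. If $v<v_{\max}$, apply Lemma 2(a) at $\pm\tau$, where $P_0'(\tau)=v$. It bounds their number by $Ce^{n(S_0(v)+C\varepsilon)}$. By Lemma 2(c), each word confines $a$ to an interval of length $O(a_-^{-n})$. These covers bound the dimension in $U$ by $(S_0(v)+C\varepsilon)/\ln a_-$.

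*Lower bound.* By Lemma 3 and the continuity of $S_0$, there are two families of good words of a common length $\ell$ with the following properties. Each has $n_*\ge e^{\ell(S_0(v)-\varepsilon)}$ members. The *slow* family has a constant digit sum below $\ell v$, and the *fast* family has a constant digit sum above $\ell v$. Shrink $U$ so that $\ell v_q(a)$ stays between the two sums and bounded away from them, and apply Lemma 4.

Build $\beta^+$ word by word. At each step, estimate the final slope by continuing the present sequence with $w^0w^0\cdots$. Append any fast word if the current mean digit is below $v_q$ of this estimate, and any slow word otherwise. By continuity the estimates converge to the final slope $a$. Eventually every deviation of the mean from $v_q(a)$ by a fixed amount is corrected, so $k_n^+/n\to v_q(a)$. By (7), $a$ belongs to the set.

There are $n_*$ choices at each step. By (Sh), sequences that differ within their first $j$ words give slopes at least $ca_+^{-j\ell}$ apart. The mass distribution principle [15], applied to the uniform measure on the choices, bounds the dimension below by $\ln n_*/(\ell\ln a_+)$. Let $\varepsilon\to0$ and shrink $U$. ∎

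The construction also produces exponents other than the two found in [4].

**Corollary.** Let $b=0$ and $1<\gamma<2$. In every open interval of slopes above $2$, the slopes with

$$Q_2(a,h)\sim\frac{\ln^\gamma(1/|h|)}{2a\ln^\gamma a}\qquad(h\to0)$$

form a set of Hausdorff dimension one.

*Proof.* Use families with negative and positive digit sums, corresponding to $v=0$ above. Append a fast word exactly when $k_n^+<n^{\gamma/2}$. Then $k_n^+=n^{\gamma/2}+O(1)$, and (7) gives $2aQ_2=N^\gamma+O(N)$. The dimension is at least $(\ln a_0-\varepsilon)/\ln a_+$. ∎

### B. The current and all higher cumulants with bias

With bias, the two orbits can be assigned different velocities. Put

$$f_p(v_+,v_-)=\omega_+(v_+-J)^r+\omega_-(v_--J)^r,\qquad \hat q(p)=r!\,a\,(\ln a)^r\,q .$$

**Theorem 2.** Let $r\ge1$ and $q\ne0$, and let $p$ be regular. Suppose that $\hat q$ is a value of $f_p$ on the square $V^2$, but is not its value at a corner. Then $E_r(q)\subset\mathbb R^2$ has local Hausdorff dimension

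$$\frac1{\ln a}\max\big\{S_p(v_+)+S_p(v_-):\ f_p(v_+,v_-)=\hat q\big\}$$

at $p$. If $\hat q\notin f_p(V^2)$, then $E_r(q)$ misses a neighbourhood of $p$.

*Proof.* Take $q>0$; for $q<0$ reverse the inequalities involving $f$. Evaluate $f$ and $\hat q$ at $p_0$, and call the maximum $s$. Moving towards $(J,J)$ does not decrease $S_0(v_+)+S_0(v_-)$. So $s$ is also the maximum over $\{f\ge\hat q\}$. If $\hat q$ is not attained, put $s=-1$.

*Upper bound.* Let $\Omega$ be a compact square containing all pairs of possible mean digits. For each point of $\Omega\cap\{f\ge\hat q\}$ choose $t_\pm$ with

$$\sum_\pm[P_0(t_\pm)-t_\pm v_\pm]<s+\varepsilon .$$

By compactness finitely many choices suffice, and they also cover $\Omega\cap\{f\ge\hat q-\varepsilon'\}$ for some $\varepsilon'>0$.

Let $U$ be small and $p\in E_r(q)\cap U$, and choose $h$ as before. In each half of $H$ select a word $w^\pm$ on which the integrand of (6) is at least its mean over that half. The ratios $\eta_\pm/|H|$ are close to $\omega_\pm(p_0)$, and Lemma 2(b) controls the error. So for large $n$,

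$$f\big(k(w^+)/n,\ k(w^-)/n\big)\ge\hat q-\varepsilon' .$$

By Lemma 2(a) there are at most $Ce^{n(s+3\varepsilon)}$ such pairs. By Lemma 2(c), each confines $p$ to a set of diameter $O(a_-^{-n})$. This gives the upper bound, and it gives emptiness when $s=-1$.

*Lower bound.* Only corners can be local extrema of $f$ on $V^2$ at a non-zero level. So there are points with $f>\hat q$ arbitrarily near a maximiser. Contracting one of them towards $(J,J)$ gives an interior point $(v_+,v_-)$ with $f=\hat q$ and $S_0(v_+)+S_0(v_-)>s-\varepsilon$.

For regular $p$ near $p_0$ define target velocities

$$v_\pm(p)=J(p)+\zeta(p)\,\big(v_\pm-J(p_0)\big),$$

where $\zeta(p)$ is the number near $1$ that makes $f_p(v_+(p),v_-(p))=\hat q(p)$. These targets are continuous on the set of parameters supplied by Lemma 4.

Steer both orbits as in Theorem 1, using slow and fast families of size $n_\pm\ge e^{\ell(S_0(v_\pm)-\varepsilon)}$. Then $k_n^\pm/n\to v_\pm(p)$, so $p\in E_r(q)$ by (7). There are $n_+n_-$ choices per step, and (Sh) gives the same separation as before. The dimension is therefore at least $(s-3\varepsilon)/\ln a_+$. ∎

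### C. The autocorrelation dimension of the dimension

Fix $b$, and write $P_a$ for $P_{(a,b)}$. Put

$$A_t(a)=\frac32-\frac{2P_a(t)-P_a(2t)}{2\ln a}.$$

We have $A_0=1$, and $\partial_tA_t=[P'(2t)-P'(t)]/\ln a$ has the sign of $t$. Also $P(2t)\le P(t)+\mu(t)<2P(t)$. Hence

$$1<A_t<A_{2t}<\tfrac32\qquad(t\ne0).\tag{8}$$

**Theorem 3.** At every regular slope the following hold.

(i) For every $b$ and every $t\ne0$,

$$\mathcal A[a\mapsto P_a(t)]=A_t,\qquad \mathcal A[A_t]=A_{2t}.$$

(ii) Let $b=0$, $q>0$ and $v_q(a)<v_{\max}(a)$. Define $\tau(a)>0$ by $P_a'(\tau(a))=v_q(a)$. Then the $j$-fold iterate of $\mathcal A$ satisfies

$$\mathcal A^j[d_q](a)=A_{2^{j-1}\tau(a)}(a)\qquad(j=1,2,\dots).$$

*Proof.* Let $\underline G(a)$ and $\overline G(a)$ be the infimum and supremum of $|P_{a+h}(t)-P_a(t)|$ over $|t-t_0|\le\delta'$. We first prove that, given $\varepsilon$, for small $\delta'$, $U$ and $h$,

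$$h^{2-A+\varepsilon}\le\|\underline G\|_{L^2(U)}\le\|\overline G\|_{L^2(U)}\le h^{2-A-\varepsilon},\qquad A=A_{t_0}(a_0).\tag{9}$$

By (4), we may replace the increment by $\nu_{p',t}(H)$. For words of length $n$, replacing $(p',t)$ by $(p_0,t_0)$ changes $e^{tk(w)-nP_{p'}(t)}$ by a factor of at most $e^{\varepsilon n}$.

*Upper bound in (9).* Take $n=\lfloor\ln(1/h)/\ln a_+\rfloor$. By (1),

$$\overline G(a)\le Ce^{\varepsilon n}\sum_we^{t_0k(w)-nP_0(t_0)},$$

where the sum runs over the words whose cylinders meet $H$. By Lemma 2(b) there are $O(e^{\varepsilon n})$ of them. By Lemma 2(c), each word occurs on a set of slopes of length $O(a_-^{-n})$. The Cauchy–Schwarz inequality and Lemma 2(a) at $2t_0$ give

$$\|\overline G\|^2\le Ce^{C\varepsilon n}a_-^{-n}\,e^{n[P_0(2t_0)-2P_0(t_0)]}\le h^{4-2A-C\varepsilon}.$$

*Lower bound in (9).* Take the good words of Lemma 3 for $2t_0$, with $\ell$ so large that their weights sum to at least $e^{\ell(P_0(2t_0)-\varepsilon)}$. Apply Lemma 4 on the line, well inside $U$. Let $n=|u^+|+j\ell$, with $j$ maximal subject to $h\le c_1a_+^{-n}$, where $c_1$ is a small constant. For each string $\beta$ of $j$ good words, let $a_\beta$ be the slope with $m^+=u^+\beta w^0w^0\cdots$.

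By (Sh), the intervals $[a_\beta,a_\beta+h]$ are pairwise disjoint. For $a$ in such an interval, the left half of $H$ lies in the cylinder of $u^+\beta$. Its $n$-th image has length $\eta_+a'^n\ge ce^{-\varepsilon n}$. By (1) and Lemma 1(c),

$$\underline G(a)\ge ce^{-C\varepsilon n}e^{t_0k(\beta)-nP_0(t_0)} .$$

Squaring, integrating and summing over $\beta$ gives

$$\|\underline G\|^2\ge c\,h\,e^{-C\varepsilon n}e^{n[P_0(2t_0)-2P_0(t_0)]}\ge h^{4-2A+C\varepsilon}.$$

This proves (9), and with it the first formula in (i).

*The dimension of $d_q$.* By Lemma 5, $\tau$ is defined near $a_0$ and continuous at $a_0$. Put $\tau_0=\tau(a_0)$. Since $S$ is an infimum attained at $\tau$,

$$(\Delta_hP)(\tau(a+h))-Ch\ \le\ \Delta_h\big[S_a(v_q(a))\big]\ \le\ (\Delta_hP)(\tau(a))+Ch .$$

Thus $\Delta_hd_q=(\Delta_hP)(t^*)/\ln a+O(h)$ for some $t^*$ near $\tau_0$. Because $A_{\tau_0}>1$, the term $O(h)$ is negligible in (9). Hence $\mathcal A[d_q]=A_\tau$.

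*The increments of $\tau$.* Near $(a_0,\tau_0)$ we have $P''\ge c$. Therefore

$$|\Delta_h\tau|\le C\Big(h+\sup_{|t-\tau_0|\le\delta'}|\partial_t\Delta_hP|\Big).$$

By Lemma 5, all $t$-derivatives of $\Delta_hP$ are bounded. The Landau–Kolmogorov interpolation inequality therefore bounds the supremum by $C_i\overline G^{\,1-1/i}$ for every integer $i\ge2$. Jensen's inequality and (9), with $i$ large, give

$$\|\Delta_h\tau\|_{L^2(U)}\le h^{2-A_{\tau_0}(a_0)-C\varepsilon}.$$

*The induction.* Let $g_j(a)=A_{2^{j-1}\tau(a)}(a)$. Then

$$\Delta_hg_j=\frac{(\Delta_hP)(2^j\tau(a))}{2\ln a}+O\Big(\big|(\Delta_hP)(2^{j-1}\tau(a))\big|+|\Delta_h\tau|+h\Big).$$

By (8), (9) and the preceding estimate, the error is smaller in $L^2(U)$ than the first term by a positive power of $h$. Hence $\mathcal A[g_j]=g_{j+1}$ at every regular slope, which proves (ii). The same computation with $\tau$ replaced by the constant $t$ gives $\mathcal A[A_t]=A_{2t}$. ∎

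### D. Explicit values

Expanding at $t=0$, and at $q=0$ for $b=0$, gives

$$A_t(a)=1+\frac{D(a)}{\ln a}\,t^2+O(t^3),\qquad d_q(a)=1-\frac{a\ln a}{2D(a)}\,q+O(q^2).$$

To leading order, both local dimensions therefore oscillate with the diffusion coefficient itself.

The parameter $(4,0)$ is regular, with $m^\pm=(\pm2,0,0,\dots)$. Solving $\Phi=0$ gives $e^{P(t)}=4\cosh^2(t/2)$, so $D=\frac14$ and $V=[-1,1]$. Let $\mathsf h$ be the binary entropy in bits, and let $v=\sqrt{8q}\ln4<1$. Then

$$d_q(4)=\mathsf h\Big(\frac{1+v}2\Big),\qquad A_t(4)=1+\log_4\big(1+\tanh^2\tfrac t2\big),\qquad \mathcal A[d_q](4)=1+\log_4(1+v^2).$$

For the current, Theorem 2 gives $E_1(q)$ the local dimension $2\,\mathsf h(\frac12+2q\ln4)$ at $(4,0)$, provided $0<4|q|\ln4<1$.

## V. Summary and conclusions

The picture proposed in [3] had three parts: non-integer dimensions, fractal variation of these dimensions, and a link to the difference quotient. For the graphs of $J$ and $D$ it is ruled out by [5]. We have shown that all three parts become exact once the graphs are replaced by the level sets of the logarithmically rescaled difference quotient. Theorems 1 and 2 give the dimensions of these sets for all transport coefficients. Theorem 3 shows that the dimension function of the unbiased diffusion coefficient is fractal in the quantitative sense of [3], to every order of iteration. The same holds for the generating function of the current at every bias.

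The local statements hold at all regular parameters with $a>2$, which excludes only countably many slopes at each bias. Three problems remain open.

1. For $1<a\le2$, the bound (2) and the construction of the hole need a replacement.
2. The analogue of Theorem 1 on a single line $b\neq0$ requires joint large deviations of the two boundary orbits along that line.
3. We have not determined the autocorrelation dimension of the planar dimension function in Theorem 2.
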